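\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*\RR{\mathbb{R}}
\newcommand*\PP{\mathbb{P}}
\newcommand*\EE{\mathbb{E}}
\newcommand*\KK{\mathcal{K}}
\newcommand*\II{\mathcal{I}}
\newcommand*\MM{\mathcal{M}}
\newcommand*\dd{\,\mathrm{d}}
\newcommand*\av[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp Gaussian estimates]{Sharp Gaussian heat kernel estimates: a characterization in dimension one and a Tauberian theorem in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all weights $w$ on an interval for which the heat kernel of $w^{-1}(wf')'$ is comparable with the exact Gaussian times a universal volume factor. This happens if and only if the weight is doubling, the Poincar\'e inequality holds, and $\log w\in\dot B^{1/2}_{2,\infty}$. The sharp bounds for the compact and non-compact Jacobi heat kernels are special cases. In any Dirichlet space with doubling and the Poincar\'e inequality we show that sharp Gaussian estimates of the heat kernel are equivalent to sharp estimates of the resolvent. Under non-negative Ricci curvature this becomes a uniform asymptotic formula.
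\end{abstract}

\subjclass[2020]{35K08, 58J35, 34B24, 60J60}
\keywords{Sharp heat kernel estimates, Jacobi heat kernel, Muckenhoupt weight, Besov space, Tauberian theorem, Ricci curvature}

\maketitle

\section{Introduction}

Two-sided Gaussian bounds for heat kernels go back to Aronson and, on manifolds, to Li and Yau \cite{LY}. They have the form
\begin{equation}\label{eq:gauss}
\frac{c}{V(x,\sqrt t)}\,e^{-C\frac{d(x,y)^2}{t}}\le p_t(x,y)\le \frac{C}{V(x,\sqrt t)}\,e^{-c\frac{d(x,y)^2}{t}},
\end{equation}
where $V(x,r)=\mu(B(x,r))$. By the theorem of Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC}, extended to Dirichlet spaces by Sturm \cite{Stu}, the bound \eqref{eq:gauss} is equivalent to the pair of conditions
\begin{gather}
V(x,2r)\le C\,V(x,r),\tag{D}\\
\int_B|f-f_B|^2\dd\mu\le Cr^2\int_B|\nabla f|^2\dd\mu,\qquad B=B(x,r).\tag{P}
\end{gather}
The two sides of \eqref{eq:gauss} differ by a factor exponentially large in $d(x,y)^2/t$.

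An estimate is called genuinely sharp when a single expression bounds the kernel from both sides. Such estimates have mostly been found one family of operators at a time. Among the one-dimensional and radial examples are real hyperbolic and Damek--Ricci spaces \cite{DM,ADY}, the Fourier--Bessel kernel \cite{MSZ}, and spheres and compact Jacobi kernels \cite{NSS1,NSS2,NPS}. Most recently Plewa \cite{Ple}, following Graczyk and Sawyer \cite{GS}, settled the non-compact Jacobi kernel, which is the $W$-invariant trigonometric Dunkl heat kernel in rank one. These proofs use explicit formulas or comparison functions fitted to the operator. They do not say which property of an operator makes such a bound possible, or where the polynomial factors come from.

In this paper we answer both questions in dimension one. Let $I\subset\RR$ be an open interval with closure $X$, and let $w$ be a positive function with $w\in L^1_{\rm loc}(X)$ and $1/w\in L^1_{\rm loc}(I)$. Put $\mathrm d\mu=w\dd x$. Let $p_t(x,y)$ be the heat kernel, with respect to $\mu$, of the form $\int_I|f'|^2w\dd x$ on its maximal domain in $L^2(\mu)$. The generator is $w^{-1}(wf')'$. Potentials and Dirichlet conditions are brought to this form by a ground state transform. Define
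\begin{equation}\label{eq:H}
H_t(x,y)=\frac{h}{\sqrt t}\,\frac{e^{-\frac{(x-y)^2}{4t}}}{\sqrt{V(x,h)V(y,h)}},\qquad h=\frac{t}{\sqrt t+|x-y|}.
\end{equation}

\begin{mainthm}\label{thm:char}
The bound $p_t(x,y)\simeq H_t(x,y)$ holds uniformly in $t>0$ and $x,y\in I$ if and only if $\mu$ satisfies {\rm(D)} and {\rm(P)} and
\begin{equation}\tag{B}
\int_{I\cap(I-r)}\big|\log w(z+r)-\log w(z)\big|^2\dd z\le Cr,\qquad r>0.
\end{equation}
\end{mainthm}

Condition (B) says that $\log w$ lies in the Besov space $\dot B^{1/2}_{2,\infty}(I)$. This linear space contains $\log|z-a|$ and all functions of bounded variation. Thus, for the classical weights, \eqref{eq:gauss} improves itself to a genuinely sharp bound. In Section \ref{S:Jacobi} we deduce the main theorem of \cite{Ple} in a few lines, for a larger set of parameters. On the other hand, the weight $\exp\sum_{j\ge1}2^{-\gamma j}\cos(2^jz)$ on $(0,2\pi)$ satisfies (D) and (P) for all $\gamma>0$, and (B) only for $\gamma\ge1/2$.

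When (B) fails we can say how much is lost. Write $\av{\cdot}_J$ for the Lebesgue average over an interval $J$. For $x\le y$ put
\begin{equation*}
\delta(J)=\av{w}_J\av{1/w}_J-1,\qquad \KK_h(x,y)=\frac1h\int_{x+2h}^{y-2h}\delta\big((z-h,z+h)\big)\dd z,
\end{equation*}
with $\KK_h(x,y)=0$ if $y-x\le4h$. We denote the resolvent kernel by
\begin{equation*}
G_s(x,y)=\int_0^\infty e^{-s^2t}p_t(x,y)\dd t,\qquad s>0.
\end{equation*}

\begin{mainthm}\label{thm:loss}
Assume {\rm(D)} and {\rm(P)}. Then, for all $t>0$ and $x\le y$ in $I$, and with $h$ as in \eqref{eq:H},
\begin{equation*}
c\,e^{-C\KK_h(x,y)}\le\frac{p_t(x,y)}{H_t(x,y)}\le C\,e^{-c\KK_h(x,y)}.
\end{equation*}
If $(x-y)^2\ge t$, then also $p_t(x,y)\simeq|x-y|\,t^{-3/2}\inf_{s>0}e^{s^2t}G_s(x,y)$.
\end{mainthm}

In higher dimensions the polynomial factor is not determined by the volumes of balls, as antipodal points on a sphere show. The link with the resolvent survives in full generality. By a Harnack space we mean a Dirichlet space satisfying (D) and (P), see Section \ref{S:harnack}. From now on
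\begin{equation*}
d=d(x,y),\qquad R=d^2/t.
\end{equation*}

\begin{mainthm}\label{thm:taub}
In a Harnack space, for every $\kappa>0$ and uniformly in $R\ge1$,
\begin{equation*}
c\,p_t(x,y)\le\frac{d}{t^{3/2}}\,e^{R/4}\,G_{d/2t}(x,y)\le C_\kappa\Big(p_t(x,y)+\frac{R^{-\kappa}e^{-R/4}}{V(x,\sqrt t)}\Big).
\end{equation*}
\end{mainthm}

So every genuinely sharp bound with the factor $e^{-d^2/4t}$ and polynomial corrections is equivalent to an elliptic estimate at a real spectral parameter. Under a curvature assumption the error term disappears and the constant can be identified.

\begin{mainthm}\label{thm:ricci}
Let $M$ be a complete connected $n$-dimensional Riemannian manifold with $\mathrm{Ric}\ge0$. In {\rm(a)} and {\rm(b)} the constants depend only on $n$.
\begin{enumerate}
\item[(a)] For $R\ge2$ one has $t\,\partial_t\log p_t(x,y)=R/4+O(\log^2R)$ and
\begin{equation*}
p_t(x,y)=\frac{d}{2\sqrt\pi\,t^{3/2}}\,e^{R/4}\,G_{d/2t}(x,y)\,\exp\Big(O\Big(\frac{\log^4R}{R}\Big)\Big).
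\end{equation*}
\item[(b)] For all $t,x,y$ one has $|\nabla_x\log p_t(x,y)|\le\frac{d}{2t}+\frac{C}{\sqrt t}$.
\item[(c)] Let $g_t(x,y)=(4\pi t)^{-n/2}e^{-d^2/4t}$. If $V(x,r)\ge\theta r^n$ for all $x$ and $r$, where $\theta>0$, then
\begin{equation*}
\int_{B(x,r)}\Big(\frac{p_t(x,y)}{g_t(x,y)}\Big)^2\dd\mu(y)\le C_{n,\theta}\,V(x,r),\qquad r,t>0.
\end{equation*}
\end{enumerate}
\end{mainthm}

Part (a) includes the cut locus. Since $p_t\ge g_t$ by the Cheeger--Yau theorem \cite{CY}, part (c) gives the genuinely sharp bound $g_t\le p_t\le\Lambda g_t$ in every ball centered at $x$, outside a set of relative measure $C\Lambda^{-2}$.

\subsection{Organization of the paper}
Section \ref{S:prelim} collects the facts about Harnack spaces that we need. In Section \ref{S:one} we estimate the one-dimensional resolvent, relate $\KK_h$ to (B), and discuss the Jacobi settings. Section \ref{S:proof} contains the proofs of the four theorems. It begins with their common tool, Proposition \ref{prop:local}.

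\subsection{Relation to earlier work}
The expression \eqref{eq:H} appears as an upper bound in the work of Sikora \cite{Sik}, so Theorem \ref{thm:char} decides when his bound is attained on an interval. The closest characterization we know is that of Bogdan, Dziuba\'nski and Szczypkowski \cite{BDS}. It concerns potentials of fixed sign whose heat kernel is comparable with the free one.

Sums of the quantities $\delta(J)$ were used by Bessonov and Denisov \cite{BD} to characterize the Szeg\H{o} class of Krein strings. Identity \eqref{eq:sumrule} and Proposition \ref{prop:green} are finite-interval versions, for $A_2$ weights, of their sum rule and entropy estimate. We give a short direct proof. Lemma \ref{lm:A2} is known on the whole line \cite{BBK}, and Lemma \ref{lm:complex} is essentially due to Coulhon and Sikora \cite{CS}.

The passage from $G_s$ to $p_t$ is a uniform version of Daniels' saddle point approximation \cite{Dan}, and we prove it with Nummelin's splitting \cite{Num}. Chen and Hassell \cite{CH} made such a passage on asymptotically hyperbolic manifolds, using a parametrix for the complex resolvent. Theorem \ref{thm:ricci}(b) with an unspecified constant in front of $d/t$ is in \cite{Kot}. To our knowledge Theorems \ref{thm:char}--\ref{thm:ricci} are new. We do not treat the higher rank conjecture stated in \cite{Ple}.

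\subsection{Notation}
The letters $c,C$ denote positive constants that may change from line to line. The symbol $f\lesssim g$ stands for $f\le Cg$, and $f\simeq g$ for $f\lesssim g\lesssim f$. Constants never depend on $t,s,x,y$. In Theorems \ref{thm:loss} and \ref{thm:taub} they depend on the space only through the constants in (D) and (P).

\section{Preliminaries}\label{S:prelim}

\subsection{Harnack spaces}\label{S:harnack}
Consider a strongly local regular Dirichlet form on $L^2(X,\mu)$ with generator $L\le0$, whose intrinsic distance is finite, complete, and induces the topology of $X$. Complete Riemannian manifolds are examples. So are the weighted intervals of the introduction, where the intrinsic distance is $|x-y|$. We call $X$ a \emph{Harnack space} if (D) and (P) hold, with the energy measure in place of $|\nabla f|^2\dd\mu$.

By \cite{Stu} (see also \cite[Chapter 2]{GSC}), $X$ is a Harnack space if and only if \eqref{eq:gauss} holds. In that case $p_t$ is continuous, and the parabolic Harnack inequality gives, for every $\tau>0$,
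\begin{equation}\label{eq:PHI}
p_t(x,y)\le Cp_{t'}(x',y)\quad\text{if}\quad t\ge\tau,\quad \tau\le t'-t\le2\tau,\quad d(x,x')\le\sqrt\tau.
\end{equation}
Multiplying the form by a constant rescales time and distance and preserves all these constants. We use this to normalize $t=1$ or $s=1$.

The Davies--Gaffney estimate holds for these forms \cite{Stu}. It extends to complex time and is equivalent to unit propagation speed for $\cos(u\sqrt{-L})$, see \cite{CS}. Hence, if $f_1,f_2\in L^2(\mu)$ have norm one and their supports are at distance at least $r\ge0$, then
\begin{equation}\label{eq:DG}
|(e^{zL}f_1,f_2)|\le\big|e^{-r^2/4z}\big|,\qquad \big|\big((s^2-L)^{-1}f_1,f_2\big)\big|\le s^{-2}e^{-sr}
\end{equation}
for $\operatorname{Re}z>0$ and $s>0$. The second bound follows from the formula $(s^2-L)^{-1}=s^{-1}\int_0^\infty e^{-su}\cos(u\sqrt{-L})\dd u$.

Let $f_i^{x,\tau}$ be the restriction of $p_\tau(x,\cdot)$ to the annulus $i\sqrt\tau\le d(x,\cdot)<(i+1)\sqrt\tau$. By \eqref{eq:gauss} and (D),
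\begin{equation}\label{eq:annuli}
\|f_i^{x,\tau}\|_2\lesssim e^{-ci^2}V(x,\sqrt\tau)^{-1/2},\qquad i\ge0.
\end{equation}

\begin{lm}\label{lm:complex}
The function $t\mapsto p_t(x,y)$ extends holomorphically to the right half-plane, and there is $\nu>0$ such that
\begin{equation*}
|p_z(x,y)|\lesssim\frac{(1+R)^\nu}{V(x,\sqrt t)}\,\big|e^{-d^2/4z}\big|,\qquad|z-t|\le t/2.
\end{equation*}
\end{lm}
\begin{proof}
For $\operatorname{Re}z>2\tau$ the extension is $\sum_{i,j}(e^{(z-2\tau)L}f_i^{x,\tau},f_j^{y,\tau})$. Take $\tau=t/(8+8R)$. The squared distance between the two supports is at least $d^2-2d(i+j+2)\sqrt\tau$. Moreover $d\sqrt\tau\le t$, $|z-2\tau|\ge t/4$, and $d^2/(z-2\tau)=d^2/z+O(1)$. By \eqref{eq:DG} and \eqref{eq:annuli},
\begin{equation*}
|p_z(x,y)|\lesssim\frac{|e^{-d^2/4z}|}{\sqrt{V(x,\sqrt\tau)V(y,\sqrt\tau)}}\sum_{i,j}e^{-c(i^2+j^2)+C(i+j)}.
\end{equation*}
Now apply (D).
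\end{proof}

\subsection{Auxiliary notation}\label{S:aux}
For $x\ne y$ and $s>0$ let $T$ be a random variable with density
\begin{equation*}
q_s(t)=\frac{e^{-s^2t}p_t(x,y)}{G_s(x,y)},\qquad t>0.
\end{equation*}
The first two derivatives of $\lambda\mapsto\log G_{\sqrt\lambda}(x,y)$ at $\lambda=s^2$ are $-\EE T$ and $\Var T$. We also put
\begin{equation*}
\ell=sd,\qquad\sigma=s^{-2}\sqrt\ell,\qquad\widetilde G_s(x,y)=\int_{s^{-2}}^\infty e^{-s^2t}p_t(x,y)\dd t.
\end{equation*}

\begin{lm}\label{lm:crude}
In a Harnack space the following hold.
\begin{enumerate}
\item[(i)] If $\ell\simeq1$, then $G_s(x,y)\simeq s^{-2}/V(x,1/s)$.
\item[(ii)] If $\ell$ is large enough, then $\PP(T\le cd/s)\le e^{-\ell}$, $\EE T\simeq d/s$, and $\widetilde G_s(x,y)\simeq G_s(x,y)$.
\item[(iii)] If $d(x,x')\le1/s$, then $\widetilde G_s(x,y)\simeq\widetilde G_s(x',y)$ for all $y\in X$.
\end{enumerate}
\end{lm}
\begin{proof}
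Let $s=1$. If $d\gtrsim1$, then \eqref{eq:gauss} and (D) give $V(x,1)p_t(x,y)\lesssim e^{-cd^2/t}$ for all $t$, and $V(x,1)p_t(x,y)\gtrsim e^{-Cd}$ for $d\le t\le2d$. This proves (i). It also shows that $q_1(t)\lesssim\exp(Cd-t-cd^2/t)$, which implies (ii). Part (iii) follows by integrating \eqref{eq:PHI} with $\tau=1$.
\end{proof}

\section{One-dimensional situation}\label{S:one}

In Sections \ref{S:res} and \ref{S:besov} the weight $w$ satisfies (D) and (P). We call $J=(z-h,z+h)$ \emph{admissible} if $(z-2h,z+2h)\subset I$. Subintervals of admissible intervals are admissible. We write $w_h(x)=V(x,h)/h$.

\subsection{The resolvent}\label{S:res}

\begin{lm}\label{lm:A2}
If $J$ is admissible, then $\delta(J)\lesssim1$.
\end{lm}
\begin{proof}
Apply (P) on $B=(z-2h,z+2h)$ to a primitive of $\mathbf 1_J/w$. This function is constant on the two components of $B\setminus J$, and the two values differ by $a=\int_J1/w$. By (D) both components have measure comparable with $\mu(J)$. Hence $a^2\mu(J)\lesssim h^2a$.
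\end{proof}

Let $\psi(a)=\frac12(a+a^{-1})-1$ for $a>0$. We use the elementary relations
\begin{gather}
(a-1)^2=2a\psi(a),\qquad(a-a^{-1})^2=4\psi(a)\big(\psi(a)+2\big),\label{eq:psi1}\\
\psi(ab)\lesssim\psi(a)+\log^2b\qquad\text{if } b\simeq1.\label{eq:psi2}
\end{gather}
For admissible $J$, Lemma \ref{lm:A2} gives
\begin{equation}\label{eq:min}
\min_{b>0}\,\av{\psi(w/b)}_J=\sqrt{1+\delta(J)}-1\simeq\delta(J),
\end{equation}
and the minimum is attained at $b_J=(\av{w}_J/\av{1/w}_J)^{1/2}\simeq\av{w}_J$.

\begin{prop}\label{prop:green}
Let $x<y$, let $sh\simeq1$, and let $d/h$ be large enough. Then
\begin{equation*}
c\,e^{-C\KK_h(x,y)}\le s\sqrt{w_h(x)w_h(y)}\;e^{sd}\,G_s(x,y)\le C\,e^{-c\KK_h(x,y)}.
\end{equation*}
\end{prop}
\begin{proof}
Put $x'=x+3h$, $y'=y-3h$ and $u=G_s(\cdot,y')$. By Lemma \ref{lm:crude}, $G_s(x,y)\simeq u(x')$. To the left of $y'$ we have $(wu')'=s^2wu$. So $m=wu'/(su)$ is locally absolutely continuous there, and
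\begin{equation}\label{eq:riccati}
\frac{u'}{u}=\frac{sm}{w},\qquad m'=sw-\frac{sm^2}{w}.
\end{equation}

We first estimate $m$. The function $G_s$ is the reproducing kernel of the form $\int(\phi'^2+s^2\phi^2)w$. Thus $u/u(y')$ minimizes this form under the constraint $\phi(y')=1$, and the minimum is $1/u(y')$. It follows that, for $v\le y'$, the function $u/u(v)$ minimizes the same integral over $I\cap(-\infty,v)$ under the constraint $\phi(v)=1$. Testing the equation against $u$ shows that the latter minimum is $sm(v)$.

Let $v\in[x',y']$. A test function that is linear on $(v-h,v)$ and vanishes to the left of it gives $m(v)\lesssim w_h(v)$. Conversely, any competitor satisfies either $\phi\ge1/2$ on $(v-h,v)$ or $\int_{v-h}^v\phi'^2w\cdot\int_{v-h}^v1/w\ge1/4$. By (D) and Lemma \ref{lm:A2}, both cases give $m(v)\gtrsim w_h(v)$. The same argument applies to the right of $y'$. Hence
\begin{equation}\label{eq:m}
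m(v)\simeq w_h(v)\quad\text{on }[x',y'],\qquad u(y')\simeq\frac1{s\,w_h(y')}.
\end{equation}

By \eqref{eq:riccati}, $(\log(mu^2))'=2s+2s\psi(w/m)$. Therefore
\begin{equation}\label{eq:sumrule}
\log\frac{u(y')\sqrt{m(y')}}{u(x')\sqrt{m(x')}}=s(y'-x')+\mathcal S,\qquad\mathcal S=s\int_{x'}^{y'}\psi(w/m).
\end{equation}
In view of \eqref{eq:m} and (D), it remains to prove that $1+\mathcal S\simeq1+\KK_h(x,y)$.

\emph{Lower bound for $\mathcal S$.} Let $J=(z-h,z+h)\subset[x',y']$. On $J$ we have $m\simeq\av{w}_J$, so $\av{\psi(w/m)}_J\lesssim1$. By \eqref{eq:riccati}, \eqref{eq:psi1} and the Cauchy--Schwarz inequality,
\begin{equation*}
\sup_J\,\log^2\frac{m}{m(z)}\le\Big(s\int_J\Big|\frac wm-\frac mw\Big|\Big)^2\lesssim\av{\psi(w/m)}_J.
\end{equation*}
Now \eqref{eq:min} and \eqref{eq:psi2} give $\delta(J)\lesssim\av{\psi(w/m(z))}_J\lesssim\av{\psi(w/m)}_J$. We integrate over $z\in[x+4h,y-4h]$ and use Lemma \ref{lm:A2} for the remaining $z$. This yields $\KK_h(x,y)\lesssim1+\mathcal S$.

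\emph{Upper bound for $\mathcal S$.} Fix a smooth probability density $\eta$ supported in $(-\frac12,\frac12)$ with $\eta(0)>0$. Put $\omega(v)=\int w(v-h\xi)\eta(\xi)\dd\xi$. Then $\omega\simeq w_h\simeq m$ on $[x',y']$. From \eqref{eq:riccati} we obtain
\begin{equation}\label{eq:picone}
\begin{split}
\frac{u'}u+\frac{\omega'}{2\omega}+\Big(\frac m{2\omega}\Big)'&=s+s\psi(w/\omega)-\frac{s(m-\omega)^2}{2\omega w}-\frac{(m-\omega)\omega'}{2\omega^2}\\
&\le s+Q,\qquad\text{where }\ Q=s\psi(w/\omega)+\frac{w\,\omega'^2}{8s\,\omega^3}.
\end{split}
\end{equation}
Integrating \eqref{eq:picone} and comparing with \eqref{eq:sumrule}, we get $\mathcal S\le C+\int_{x'}^{y'}Q$.

Let $z\in[x+2h,y-2h]$, $J=(z-h,z+h)$ and $|v-z|<h/2$. By \eqref{eq:psi1} and \eqref{eq:min},
\begin{equation*}
\Big|\frac{\omega(v)}{b_J}-1\Big|+\frac{h|\omega'(v)|}{b_J}\lesssim\av{|w/b_J-1|}_J\le\big(2\av{w/b_J}_J\av{\psi(w/b_J)}_J\big)^{1/2}\lesssim\sqrt{\delta(J)}.
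\end{equation*}
Since $\omega(v)\simeq b_J$, this and \eqref{eq:psi2} give $\int_{z-h/2}^{z+h/2}Q\lesssim\delta(J)$. Integration in $z$ shows that $\int_{x'}^{y'}Q\lesssim\KK_h(x,y)$.
\end{proof}

\subsection{The Besov condition}\label{S:besov}

\begin{lm}\label{lm:besov}
Condition {\rm(B)} holds if and only if $\KK_h(x,y)$ is bounded uniformly in $h>0$ and $x<y$ in $I$.
\end{lm}
\begin{proof}
Let $f=\log w$. Suppose first that $\KK_h$ is bounded. We have
\begin{equation}\label{eq:var}
\delta(J)=\frac1{|J|^2}\int_J\int_J\big(\cosh(f(v)-f(v'))-1\big)\dd v\dd v'\ge\av{|f-\av{f}_J|^2}_J.
\end{equation}
Hence $\int_{z-h}^z|f(v+h)-f(v)|^2\dd v\le4h\,\delta((z-h,z+h))$. Integration in $z$ gives the bound in (B), with $r=h$, for the integral over $\inf I+2h<v<\sup I-3h$.

It remains to consider a finite endpoint, say $\inf I=0$. For $a\le|I|/2$ the intervals $J_i=(2^{-i-1}a,2^{-i}a)$ are admissible. By Lemma \ref{lm:A2} and Jensen's inequality, $\av{f}_{J_i}=\log\av{w}_{J_i}+O(1)$. So (D) gives $|\av{f}_{J_i}-\av{f}_{J_0}|\lesssim i$. Together with \eqref{eq:var} this shows that $\int_0^a|f-\av{f}_{J_0}|^2\lesssim a$. The choice $a=3h$ completes the proof of (B) for $h\le|I|/6$. If $I$ is bounded, the same estimate shows that $f\in L^2(I)$, which covers $h>|I|/6$.

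Now assume (B). It suffices to prove that $\sum_J\delta(J)\lesssim1$ for every finite family of disjoint admissible intervals of length $2h$. Let $\Omega$ be their union. Cut each $J$ into $2^k$ equal pieces, and let $f_k$ equal the average of $f$ on each piece. By (B),
\begin{equation}\label{eq:mart}
\|f_{k+1}-f_k\|^2_{L^2(\Omega)}\le\|f-f_k\|^2_{L^2(\Omega)}\lesssim2^{-k}h.
\end{equation}
The function $f_{k+1}-f_k$ is constant on intervals of length $2^{-k}h$, so $\sum_J\sup_J|f_{k+1}-f_k|^2\lesssim1$. By Minkowski's inequality,
\begin{equation}\label{eq:few}
\sum_J\sup_J|f_k-f_0|^2\lesssim k^2.
\end{equation}
By Lemma \ref{lm:A2}, $w$ is a Muckenhoupt $A_2$ weight on each $J$, with a uniform constant. The reverse H\"older inequality \cite{CF} for $w$ and $1/w$ provides $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:RH}
\av{e^{(1+\varepsilon)|f-f_0|}}_J\lesssim1.
\end{equation}

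For an integer $j\ge1$ let $E_j=\{v\in\Omega:|f-f_0|>j\}$, and take $k=3j$. By \eqref{eq:few}, only a bounded number of the intervals $J$ satisfy $\sup_J|f_k-f_0|>j/2$. By \eqref{eq:RH}, each of them meets $E_j$ in a set of measure $O(he^{-(1+\varepsilon)j})$. The rest of $E_j$ lies in $\{|f-f_k|>j/2\}$, which has measure $O(8^{-j}h)$ by \eqref{eq:mart}. Since $8>e^2$, we get $|E_j|\lesssim he^{-(1+\varepsilon)j}$. Finally, by \eqref{eq:min},
\begin{equation*}
h\sum_J\delta(J)\lesssim\int_\Omega\big(\cosh(f-f_0)-1\big)\lesssim\|f-f_0\|_{L^2(\Omega)}^2+\sum_{j\ge1}e^j|E_j|\lesssim h.\qedhere
\end{equation*}
\end{proof}

\subsection{Jacobi settings}\label{S:Jacobi}
Here we show how Theorem \ref{thm:char} is applied. This subsection is not used in the proofs.

\begin{cor}\label{cor:half}
Let $I=(0,\infty)$ and $w\in C^1(I)$. Assume that $|w'(x)|\lesssim w(x)/x$ and $\int_0^xw\lesssim xw(x)$. Then, with $h$ as in \eqref{eq:H},
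\begin{equation*}
p_t(x,y)\simeq\frac{e^{-\frac{(x-y)^2}{4t}}}{\sqrt{t\,w(x+h)\,w(y+h)}},\qquad t,x,y>0.
\end{equation*}
\end{cor}
\begin{proof}
The assumptions give $\mu((a,z))\simeq(z-a)w(z)$ for $0\le a<z$. Hence $V(x,r)\simeq rw(x+r)$, and (D) holds. For $B=(a,b)$ the Cauchy--Schwarz inequality gives
\begin{equation*}
\int_B|f-f_B|^2\dd\mu\le(b-a)\int_a^b|f'(z)|^2\,\frac{\mu((a,z))\,\mu((z,b))}{\mu(B)}\dd z,
\end{equation*}
which implies (P). Lastly, $|\log w(z+r)-\log w(z)|\lesssim\log(1+r/z)$ implies (B).
\end{proof}

The polynomial factors in the known estimates come from the relation
\begin{equation}\label{eq:xy}
(x+h)(y+h)\simeq t+xy,\qquad x,y\ge0.
\end{equation}
Indeed, for $x\le y$ the left side is $xy+2xh+h(h+d)$, where $h(h+d)\simeq t$ and $2xh\le xy+t$.

Let $\alpha>-1$, $|\beta|<\alpha+1$ and $\rho=\alpha+\beta+1$. The non-compact Jacobi heat kernel $\mathcal H_t^{\alpha,\beta}$ corresponds to the weight $(2\sinh x)^{2\alpha+1}(2\cosh x)^{2\beta+1}$. The Jacobi function with eigenvalue $-\rho^2$ is
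\begin{equation*}
\varphi(x)=(\cosh x)^{-\rho}F(\tanh^2x),\qquad F(z)={}_2F_1\Big(\frac{\alpha+\beta+1}2,\frac{\alpha-\beta+1}2;\alpha+1;z\Big).
\end{equation*}
Thus $\mathcal H^{\alpha,\beta}_t(x,y)=e^{-\rho^2t}\varphi(x)\varphi(y)p_t(x,y)$, where $p_t$ corresponds to the weight $w(x)=4^\rho(\tanh x)^{2\alpha+1}F(\tanh^2x)^2$. The $k$th Taylor coefficient of $F$ is comparable with $1/(k+1)$. Hence $F(\tanh^2x)\simeq1+x$ and $F'(z)\simeq1/(1-z)$ on $[0,1)$. So $w(x)\simeq x^{2\alpha+1}(1+x)^{1-2\alpha}$, and Corollary \ref{cor:half} applies. Using \eqref{eq:xy} for the pairs $(x,y)$ and $(1+x,1+y)$, we obtain
\begin{equation*}
\mathcal H_t^{\alpha,\beta}(x,y)\simeq\frac{e^{-\frac{(x-y)^2}{4t}-\rho^2t-\rho(x+y)}}{\sqrt t}\,(1+x)(1+y)\,\frac{\big(t+(1+x)(1+y)\big)^{\alpha-1/2}}{(t+xy)^{\alpha+1/2}}.
\end{equation*}
For $\alpha\ge\beta\ge-1/2$, $\alpha>-1/2$, this is the result of \cite{Ple}.

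The proof of Corollary \ref{cor:half} also works on a bounded interval, with the assumptions imposed at both endpoints. For $w(x)=(\sin\frac x2)^{2\alpha+1}(\cos\frac x2)^{2\beta+1}$ on $(0,\pi)$, with $\alpha,\beta>-1$ and $t\le1$, it gives the Nowak--Sj\"ogren--Szarek bound
\begin{equation*}
p_t(x,y)\simeq t^{-1/2}e^{-\frac{(x-y)^2}{4t}}\,(t+xy)^{-\alpha-1/2}\big(t+(\pi-x)(\pi-y)\big)^{-\beta-1/2}.
\end{equation*}

\section{Proofs of the main theorems}\label{S:proof}

\subsection{From concentration to pointwise bounds}
In this subsection $X$ is an arbitrary Harnack space, and we use the notation of Section \ref{S:aux}. We show that $T$ contains a sum of about $\ell$ independent uniform variables. This smooths its density at the scale $\sigma$, which is much larger than the scale $s^{-2}$ controlled by \eqref{eq:PHI}.

\begin{lm}\label{lm:split}
Let $\ell$ be large enough. On a suitable probability space
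\begin{equation*}
T=T'+s^{-2}(U_1+\dots+U_N),
\end{equation*}
where $T'\ge0$, the $U_i$ are uniform on $[1,2]$ and independent of each other and of $(T',N)$, and $\PP(N<c\ell)\le Ce^{-c\ell}$.
\end{lm}
\begin{proof}
Let $s=1$. On the event $\{T\le1\}$, which has probability at most $e^{-\ell}$, we put $N=0$. So it suffices to decompose the law of $T-1$ conditioned on $T>1$.

Let $g(v)=\int_0^\infty e^{-t}p_{t+1}(v,y)\dd t=e\,\widetilde G_1(v,y)$. We define a Markov chain on $X$, started at $x$, in which every step has a duration. From $v$ the chain either jumps to $v'$ in time $t$ or stops after time $t$, with the respective probabilities
\begin{equation*}
e^{-2t}p_t(v,v')\frac{g(v')}{g(v)}\dd\mu(v')\dd t\qquad\text{and}\qquad\frac{e^{-2t}p_{t+1}(v,y)}{g(v)}\dd t.
\end{equation*}
By the semigroup property the first measure has mass $g(v)^{-1}\int_0^\infty(e^{-t}-e^{-2t})p_{t+1}(v,y)\dd t$, so the total mass is one. For the same reason, the probability of exactly $j$ jumps and total duration in $\mathrm dt$ equals
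\begin{equation*}
e^{-t}\frac{t^j}{j!}\cdot\frac{e^{-t}p_{t+1}(x,y)}{g(x)}\dd t.
\end{equation*}
Hence the total duration has the required law. Given that it equals $t$, the number of jumps is Poisson with mean $t$. By Lemma \ref{lm:crude}(ii) there are at least $c_1\ell$ jumps, outside an event of probability $Ce^{-c\ell}$.

By \eqref{eq:gauss} and Lemma \ref{lm:crude}(iii), there is $c_2\in(0,1)$ such that for every $v$ the jump measure dominates
\begin{equation*}
c_2\,\frac{\mathbf 1_{B(v,1)}(v')}{V(v,1)}\dd\mu(v')\;\mathbf 1_{[1,2]}(t)\dd t.
\end{equation*}
We may therefore run the chain as follows. Before each step we toss a coin with success probability $c_2$. After a success the chain jumps to a $\mu$-uniform point of $B(v,1)$, and the duration is the first unused term of an independent sequence $U_1,U_2,\dots$. After a failure the step is drawn from the normalized remainder of the transition measure.

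Let $N$ be the number of successes, and let $T'-1$ be the total duration of the other steps. Durations do not influence the motion, so $(T',N)$ is independent of the $U_i$. Among the first $\lceil c_1\ell\rceil$ coins at least $c_1c_2\ell/2$ are successes, outside an event of probability $e^{-c\ell}$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:local}
\leavevmode
\begin{enumerate}
\item[(a)] If $\ell$ is large enough and $t\ge s^{-2}$, then $q_s(t)\lesssim1/\sigma$.
\item[(b)] For every $K\ge1$ there are $\ell_K,c_K>0$ with the following property. If $\ell\ge\ell_K$ and $\PP(|T-t|\le K\sigma)\ge1/K$, then $q_s(t)\ge c_K/\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $s=1$, so that $\sigma=\sqrt\ell$. Let $\phi_k$ be the density of $U_1+\dots+U_k$. By the local central limit theorem, $\sqrt k\,\phi_k(\frac32k+\xi\sqrt k)$ converges to a Gaussian density uniformly in $\xi$. In particular $\phi_k\lesssim k^{-1/2}$. Thus \eqref{eq:PHI} and Lemma \ref{lm:split} give
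\begin{equation*}
q_1(t)\lesssim\PP(t+1\le T\le t+2)\lesssim e^{-c\ell}+\ell^{-1/2},
\end{equation*}
which proves (a).

For (b), note that $N\le T$. Hence $\EE(T-T'-\frac32N)^2=\EE N/12\lesssim\ell$. By Markov's inequality and Lemma \ref{lm:split}, there is $K'$ depending on $K$ such that for large $\ell$ the event
\begin{equation*}
E=\big\{c\ell\le N\le K'\ell,\ \ |t-T'-\tfrac32N|\le K'\sqrt\ell\,\big\}
\end{equation*}
has probability at least $1/(2K)$. For large $\ell$ the local central limit theorem gives $\phi_N(t'-T')\ge c'_K/\sqrt\ell$ on $E$, for all $|t'-t|\le1$. Since $q_1(t')\ge\EE[\phi_N(t'-T');E]$ for almost every $t'$, and $q_1$ is continuous, (b) follows.
\end{proof}

\subsection{General Harnack spaces}\label{S:taub}
Normalize $t=1$, so that $R=d^2$, and take $s=d/2$. Then $\ell=R/2$ and $\sigma=\sqrt{8/R}$. Put $V=V(x,1)$ and
\begin{equation*}
\Phi(z)=Ve^{R/4z}p_z(x,y),\qquad\II=\sqrt R\int_0^\infty\Phi(u)\,e^{-\frac{R(u-1)^2}{4u}}\dd u.
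\end{equation*}
The last integrand is proportional to $q_s(u)$, and
\begin{equation}\label{eq:I}
\II=V\sqrt R\,e^{R/2}G_s(x,y),\qquad q_s(1)=\sqrt R\,\Phi(1)/\II.
\end{equation}
Let $R\ge1$. By Lemma \ref{lm:complex} and (D) we have $|\Phi(z)|\lesssim R^\nu$ for $|z-1|\le1/2$, and $\Phi(u)\lesssim(1+R/u)^C$ for $u>0$. The latter bound implies
\begin{equation}\label{eq:tail}
\sqrt R\int_{|u-1|\ge\varrho}\Phi(u)\,e^{-\frac{R(u-1)^2}{4u}}\dd u\lesssim R^Ce^{-cR\varrho^2},\qquad0<\varrho\le1/2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:taub}]
We have to show that $\Phi(1)\lesssim\II\le C_\kappa(\Phi(1)+R^{-\kappa})$. For bounded $R$ we have $\Phi(1)\simeq\II\simeq1$, by \eqref{eq:gauss} and Lemma \ref{lm:crude}(i). For large $R$ the first inequality follows from Proposition \ref{prop:local}(a) and \eqref{eq:I}. In proving the second we may assume that $\II\ge R^{-\kappa}$ and that $R$ is large depending on $\kappa$. Constants below may depend on $\kappa$.

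Let $\MM(\varrho)=\max_{|z-1|\le\varrho}|\Phi(z)|$. By \eqref{eq:tail}, at least half of $\II$ comes from $|u-1|\le R^{-1/4}$. Hence $\MM(R^{-1/4})\gtrsim R^{-\kappa}$, whereas $\MM(1/2)\lesssim R^\nu$. By Hadamard's three circles theorem, $\log\MM$ is a convex function of $\log\varrho$. Its average slope between $\varrho=R^{-1/4}$ and $\varrho=1/2$ is at most a constant $A$. So its slope is at most $A$ for all $\varrho\le R^{-1/4}$. With $\MM_0=\MM(R^{-1/2})$ we get
\begin{equation*}
\MM(kR^{-1/2})\le k^A\MM_0,\qquad1\le k\le R^{1/4}.
\end{equation*}
Integrating this polynomial bound against the Gaussian weight gives $\II\lesssim\MM_0$.

The function $F(\zeta)=\Phi(1+\zeta R^{-1/2})/\MM_0$ is holomorphic and bounded by $2^A$ for $|\zeta|<2$, and its maximum modulus on the closed unit disc is $1$. By Montel's theorem such functions form a compact family, and none of them vanishes identically on $[-1,1]$. Thus $\int_{-1}^1|F|\ge c$. Since $\Phi$ is positive on the real axis,
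\begin{equation*}
\PP\big(|T-1|\le R^{-1/2}\big)\gtrsim\MM_0/\II\gtrsim1.
\end{equation*}
Proposition \ref{prop:local}(b) and \eqref{eq:I} now give $\Phi(1)\gtrsim\II$.
\end{proof}

\subsection{Non-negative Ricci curvature}
Let $M$ be as in Theorem \ref{thm:ricci}. By \cite{LY}, the bound \eqref{eq:gauss} holds with constants depending only on $n$. Moreover, every positive solution $u_t$ of the heat equation satisfies, for $0<\tau<t$,
\begin{equation}\label{eq:LY}
|\nabla\log u_t|^2\le\partial_t\log u_t+\frac n{2t},\qquad u_\tau(x)\le\Big(\frac t\tau\Big)^{n/2}e^{\frac{d(x,y)^2}{4(t-\tau)}}u_t(y).
\end{equation}
We keep the notation of Section \ref{S:taub}. The second inequality, applied to $p_t(x,\cdot)$ with $\tau=1/R$, gives
\begin{equation}\label{eq:poly}
\Phi(1)\gtrsim R^{-n/2},\qquad R\ge2.
\end{equation}

\begin{lm}\label{lm:onesided}
For large $R$ one has $\Phi'(1)\ge-C\Phi(1)\log R$.
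\end{lm}
\begin{proof}
Let $\tau=1/R$, $u_r=p_r(\cdot,y)$, $p=p_1(x,y)$ and $\dot p=\partial_tp_t(x,y)|_{t=1}$. We have $(\partial_r-\Delta)(u_r\log u_r)=-|\nabla u_r|^2/u_r$. Both $u_r\log u_r$ and the right side are bounded for $\tau\le r\le1$, by Lemma \ref{lm:complex} and \eqref{eq:LY}. Duhamel's formula and \eqref{eq:LY} give
\begin{align*}
p\log p&=e^{(1-\tau)\Delta}(u_\tau\log u_\tau)(x)-\int_\tau^1e^{(1-r)\Delta}\Big(\frac{|\nabla u_r|^2}{u_r}\Big)(x)\dd r\\
&\ge p\int\log u_\tau\dd\pi-(1-\tau)\dot p-\frac n2\,p\log R,
\end{align*}
where $\mathrm d\pi(v)=p^{-1}p_{1-\tau}(x,v)u_\tau(v)\dd\mu(v)$ is a probability measure.

Since $d(x,v)^2\ge R-2\sqrt R\,d(v,y)$, Lemma \ref{lm:complex} and \eqref{eq:poly} show that $p_{1-\tau}(x,v)/p\le R^Ce^{d(v,y)/\sqrt\tau}$. Hence, by \eqref{eq:gauss} and (D),
\begin{equation*}
\int u_\tau^{-1/2}\dd\pi\le R^C\int\sqrt{u_\tau(v)}\,e^{d(v,y)/\sqrt\tau}\dd\mu(v)\le R^{C'}\sqrt V.
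\end{equation*}
By Jensen's inequality, $\int\log u_\tau\dd\pi\ge-\log V-C\log R$. Lemma \ref{lm:complex} also gives $-\log p\ge R/4+\log V-C\log R$. Altogether, $(1-\tau)\dot p/p\ge R/4-C\log R$. The right side is positive for large $R$, so the factor $1-\tau$ can be dropped. It remains to note that $\Phi'(1)/\Phi(1)=\dot p/p-R/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
(a) For bounded $R$ the claims follow from \eqref{eq:gauss}, Lemmas \ref{lm:complex} and \ref{lm:crude}(i), and Cauchy's estimate. Let $R$ be large. By scaling, Lemma \ref{lm:onesided} applies at every time in $[1/2,1]$. So $u^A\Phi(u)$ is non-decreasing on this interval, where $A=C\log R$.

The function $F(z)=z^A\Phi(z)/\Phi(1)$ therefore satisfies $|F|\le1$ on $[1/2,1]$. By \eqref{eq:poly} it satisfies $|F|\le R^C$ on the disc $|z-1|\le1/2$. In this disc slit along $[1/2,1]$, the harmonic measure of the circle at $z$ is $O(|z-1|^{1/2})$. Hence $\log|F(z)|\le C|z-1|^{1/2}\log R$. With $\varrho=\log^{-2}R$ we conclude that $|\Phi(z)|\lesssim\Phi(1)$ for $|z-1|\le\varrho$. By Cauchy's estimates,
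\begin{equation*}
\frac{\Phi(u)}{\Phi(1)}=1+a(u-1)+O\Big(\frac{(u-1)^2}{\varrho^2}\Big)\quad\text{for }|u-1|\le\varrho,\qquad|a|\lesssim\frac1\varrho.
\end{equation*}
As $a=\dot p/p-R/4$, this proves the first claim. By Laplace's method,
\begin{equation*}
\sqrt R\int_{|u-1|\le\varrho}(u-1)^ke^{-\frac{R(u-1)^2}{4u}}\dd u
\end{equation*}
equals $2\sqrt\pi+O(1/R)$ for $k=0$, and $O(1/R)$ for $k=1,2$. The rest of $\II$ is negligible by \eqref{eq:tail} and \eqref{eq:poly}. Thus $\II=2\sqrt\pi\,\Phi(1)\big(1+O(\varrho^{-2}R^{-1})\big)$. By \eqref{eq:I} this is the second claim.

(b) By \eqref{eq:LY} and (a), $t|\nabla_x\log p_t|^2\le R/4+C\log^2R\le(\sqrt R/2+C')^2$ for $R\ge2$. For $R\le2$ we use instead the bound $t\,\partial_t\log p_t\le C$, which follows from Lemma \ref{lm:complex} and \eqref{eq:gauss}.

(c) We drop the normalization $t=1$. Let $r_0=C_0\sqrt t$ with $C_0$ large, and put $s_j=r_j/(2t)$ and $r_{j+1}=r_j+1/s_j$. On $B(x,r_0)$ we have $p_t\lesssim g_t$, by \eqref{eq:gauss}. Let $E_j=\{y:r_j\le d(x,y)<r_{j+1}\}$ and $s=s_j$. On $E_j$ we have $g_t\simeq t^{-n/2}e^{-s^2t}$ and $\sigma\simeq\sqrt t/s$. So Proposition \ref{prop:local}(a) and Lemma \ref{lm:crude}(ii) give
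\begin{equation*}
\frac{p_t(x,y)}{g_t(x,y)}\lesssim s\,t^{(n-1)/2}e^{sr_j}\,\widetilde G_s(x,y),\qquad y\in E_j.
\end{equation*}
With $\tau=s^{-2}$ we have $\widetilde G_s(x,\cdot)=e^{-1}\sum_i(s^2-L)^{-1}f_i^{x,\tau}$. By \eqref{eq:DG} and \eqref{eq:annuli}, the norm of this function in $L^2(E_j)$ is at most $Cs^{-2}e^{-sr_j}V(x,1/s)^{-1/2}$. Hence
\begin{equation*}
\int_{E_j}(p_t/g_t)^2\dd\mu\lesssim t^{n-1}s^{n-2}\simeq r_j^{n-1}(r_{j+1}-r_j).
\end{equation*}
Summing over all $j$ with $r_j<r$ gives the bound $Cr^n$, and (c) follows.
\end{proof}

\subsection{Dimension one}
On an interval the concentration required in Proposition \ref{prop:local}(b) comes from independence, and no lower bound like \eqref{eq:poly} is needed.

\begin{lm}\label{lm:variance}
Let $w$ satisfy {\rm(D)} and {\rm(P)}. If $x<y$ and $\ell\ge2$, then $\Var T\lesssim\sigma^2$.
\end{lm}
\begin{proof}
Choose points $x=x_0<\dots<x_k=y$ with gaps in $[1/s,2/s]$, so that $k\le\ell$. Let $\zeta_j$ be the time the diffusion started at $x_{j-1}$ takes to hit $x_j$. Its paths are continuous, so by the strong Markov property
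\begin{equation*}
G_{\sqrt\lambda}(x,y)=G_{\sqrt\lambda}(x_{k-1},y)\prod_{j=1}^{k-1}\EE e^{-\lambda\zeta_j},\qquad\EE e^{-\lambda\zeta_j}=\frac{G_{\sqrt\lambda}(x_{j-1},x_{j+1})}{G_{\sqrt\lambda}(x_j,x_{j+1})}.
\end{equation*}
Let $F(\lambda)$ be any of the $k$ factors. It is the Laplace transform of a positive measure, so $F''(\lambda)\lesssim\lambda^{-2}F(\lambda/2)$. By Lemma \ref{lm:crude}(i), $F(s^2/2)\simeq F(s^2)$. Thus $(\log F)''(s^2)\le F''(s^2)/F(s^2)\lesssim s^{-4}$. Summing over the factors gives $\Var T\lesssim\ell s^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loss}]
Suppose first that $R$ is bounded. Then $h\simeq\sqrt t$, and $\KK_h(x,y)\lesssim d/h\lesssim1$ by Lemma \ref{lm:A2}. So the first claim follows from \eqref{eq:gauss}. The second follows from Lemma \ref{lm:crude}(i) with $s=t^{-1/2}$ and from the inequality $e^{s^2t}G_s\ge\int_{t/2}^tp_u\dd u$, valid for all $s$.

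Let $R$ be large, so that $h\simeq t/d$. For any $s\simeq d/t$ we have $\ell\simeq s^2t\simeq R$ and $s\sigma\simeq\sqrt t$. Since $p_t=q_s(t)e^{s^2t}G_s$, we can write
\begin{equation}\label{eq:factor}
\frac{p_t(x,y)}{H_t(x,y)}\simeq\sigma q_s(t)\cdot e^{t(s-\frac d{2t})^2}\cdot s\sqrt{w_h(x)w_h(y)}\,e^{sd}G_s(x,y).
\end{equation}
The upper bound follows by taking $s=d/(2t)$ and applying Propositions \ref{prop:local}(a) and \ref{prop:green}.

For the lower bound we choose $s$ differently. The mean $\EE T$ is continuous in $s$, so by Lemma \ref{lm:crude}(ii) there is $s\simeq d/t$ with $\EE T=t$. For this $s$, Lemma \ref{lm:variance}, Chebyshev's inequality and Proposition \ref{prop:local} give $\sigma q_s(t)\simeq1$. The middle factor in \eqref{eq:factor} is at least one, and Proposition \ref{prop:green} yields the lower bound.

The function $\lambda t+\log G_{\sqrt\lambda}$ is convex, and its derivative vanishes at $\lambda=s^2$. So this $s$ minimizes $e^{s^2t}G_s$. Since $\sigma\simeq t^{3/2}/d$, the relation $\sigma q_s(t)\simeq1$ is the last claim of the theorem.
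\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:char}]
If (D), (P) and (B) hold, then $p_t\simeq H_t$ by Theorem \ref{thm:loss} and Lemma \ref{lm:besov}.

Conversely, assume that $p_t\simeq H_t$. Let $x\in I$ and $r<|I|/2$. Choose $y\in I$ with $|x-y|=r$, and take $t=r^2$. The inequality $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$ becomes
\begin{equation*}
V(x,r)V(y,r)\lesssim V(x,r/2)V(y,r/2).
\end{equation*}
Hence $V(x,r)\lesssim V(x,r/2)$. If $I$ is bounded, the same holds for $r\ge|I|/2$ by compactness. This proves (D).

By (D), the ratio of $H_t(x,y)$ to $e^{-R/4}/V(x,\sqrt t)$ lies between $c(1+R)^{-C}$ and $C(1+R)^C$. So \eqref{eq:gauss} holds, and with it (P). The upper bound in Theorem \ref{thm:loss} now shows that $\KK_h(x,y)\le C$. For fixed $x,y$ the number $h$ in \eqref{eq:H} takes every positive value as $t$ varies. Therefore Lemma \ref{lm:besov} gives (B).
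\end{proof}

\end{document}
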